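\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\L}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Lip}{\mathsf{Lip}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\Baire}{{}^{\omega}\omega}
\newcommand{\conc}{{}^\smallfrown{}}

\begin{document}

\title[Bad Lipschitz reducibilities]{Bad Lipschitz reducibilities \\ from a single selfdual set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Motto Ros's theorem that, for a suitable complete ultrametric on the Baire space, inclusion modulo finite sets embeds into the nonexpansive and the Lipschitz degrees inside every selfdual Wadge degree. The embedding is assembled from delayed copies of one set, and the only result it relies on is the Banach fixed-point theorem.
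\end{abstract}

\subjclass[2020]{Primary 03E15; Secondary 54E40}
\keywords{Wadge reducibility, Lipschitz reducibility, selfdual set, ultrametric, fixed point}

\maketitle

\section{Introduction}

Our base theory is \( \mathsf{ZF} \); neither choice nor determinacy will be needed. Let \( \F \) be a class of functions from the Baire space \( \Baire \) to itself which contains the identity and is closed under composition. For \( A,B \subseteq \Baire \), one writes \( A \leq_\F B \) if some \( f \in \F \) \emph{reduces} \( A \) to \( B \), that is, satisfies \( A = f^{-1}(B) \). The associated equivalence relation is \( \equiv_\F \), the class \( [A]_\F \) is the \emph{\( \F \)-degree} of \( A \), and \( A \) is \emph{\( \F \)-selfdual} if \( A \leq_\F \neg A \), where \( \neg A = \Baire \setminus A \). We are concerned with the class \( \W \) of continuous functions and, for a metric \( d' \), with the classes \( \L(d') \) of nonexpansive and \( \Lip(d') \) of Lipschitz functions.

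For the standard metric \( d \), the \( \L(d) \)- and \( \Lip(d) \)-degrees of Borel sets are well-founded and have no antichain of size three (see~\cite{VanWesep,MR10}). Motto Ros~\cite{MR14} showed that several natural reducibilities behave much worse. His main theorem on changes of metric~\cite[Theorem 5.4]{MR14} concerns a compatible complete ultrametric \( d_0 \), and embeds inclusion modulo finite sets simultaneously into \( \leq_{\L(d_0)} \) and \( \leq_{\Lip(d_0)} \), inside any prescribed \( \W \)-selfdual degree. We know of two earlier arguments.

\begin{enumerate}[(1)]
\item
The original proof starts from a strictly \( \leq_{\Lip(d)} \)-increasing sequence of sets, obtained by iterating an infinite sum. Five properties of this sequence are needed, for which the reader is referred to the arguments of~\cite{MR10}. The sets are spread over long blocks of basic open sets. A \( d_0 \)-Lipschitz reduction is then localized, in two claims, and its pieces are extended to \( d \)-Lipschitz reductions between members of the sequence.
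\item
Motto Ros and Schlicht~\cite[Theorem 3.14]{MRS} treat all ultrametric Polish spaces of nontrivially unbounded diameter, using pairs of close points placed farther and farther away. Their embedding takes values in the clopen sets, so for \( d_0 \) it covers the lowest selfdual degree only.
\end{enumerate}

In this note we prove the full theorem without any hierarchy of Lipschitz degrees. A strict inequality between such degrees defeats all Lipschitz constants at once. But the desired conclusion allows finitely many exceptions, so it is enough that each constant be defeated by almost all pieces of the construction. We can therefore take all the pieces to be copies of \emph{one} set \( B \), the copy at distance \( n \) from the origin being delayed by \( n \) digits. If a reduction with constant \( 2^l \) sends the \( n \)-th copy to the \( m \)-th, then
\[
n - l \leq m \leq 2^l n .
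\]
The second inequality comes directly from the Lipschitz condition, and a failure of the first would give a contraction reducing \( B \) to itself. When \( n \) and \( m \) are factorials and \( n \) is large, this forces \( m = n \).

Several ingredients are borrowed. Rapidly growing distances, and the map \( n \mapsto \max\{n,p\} \) used to absorb finitely many errors, come from the proof in~\cite{MR14}. The fixed-point observation in Lemma~\ref{lem:B}, which we prove again, is~\cite[Lemma 2.11]{MR14}, and it is classical that delaying an \( \L(d) \)-selfdual set raises its \( \L(d) \)-degree (see~\cite{VanWesep}). Playing small scales against large distances is the idea of~\cite{MRS}, the work closest to ours; padding with odd indices is a standard device which, as we recall, is used there too. What we add is the use of delayed copies, which lets a single fixed point handle every selfdual degree.

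Section~\ref{sec:definitions} fixes the notation. Section~\ref{sec:delaying} contains the proof (Theorem~\ref{th:main}) and derives the version for a bounded metric (Corollary~\ref{cor:d1}). The separate results of~\cite{MR14} on computable functions and on the degrees induced by contractions are not discussed.

\section{Definitions and preliminaries} \label{sec:definitions}

\subsection*{Basic notation}

Concatenation is denoted by \( \conc \). We write \( n^{(i)} \) for the sequence consisting of \( i \) copies of \( n \), and \( \vec{n} \) for the infinite one. For \( X,Y \subseteq \omega \), the notation \( X \subseteq^* Y \) means that \( X \setminus Y \) is finite.

A function \( f \) is \emph{Lipschitz with constant \( L \)} for a metric \( d' \) if \( d'(f(x),f(y)) \leq L \cdot d'(x,y) \) for all \( x,y \). It is \emph{nonexpansive} if one can take \( L = 1 \), and a \emph{contraction} if one can take \( L < 1 \). The Banach fixed-point theorem~\cite{Banach} says that every contraction of a nonempty complete metric space into itself has a fixed point.

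\subsection*{The metrics}

The standard complete metric on \( \Baire \) is given, for \( x \neq y \), by \( d(x,y) = 2^{-i} \), where \( i \) is least with \( x(i) \neq y(i) \). The ultrametric \( d_0 \) of~\cite[Definition 5.2]{MR14} is
\[
d_0(x,y) =
\begin{cases}
d(x,y) & \text{if } x(0) = y(0), \\
\max\{x(0),y(0)\} & \text{otherwise.}
\end{cases}
\]
In particular, \( d_0(x,y) < 1 \) if and only if \( x(0) = y(0) \).

\subsection*{Delays}

For \( n \geq 1 \) let \( e_n(y) = n^{(n)} \conc y \), and let \( x^* \) be the result of deleting the first \( x(0) \) digits of \( x \). Thus \( e_n(y)^* = y \). Since adding or deleting \( n \) digits moves every other digit by \( n \) places,
\begin{align}
d_0(e_n(y),e_n(y')) & = 2^{-n} \, d(y,y'), \label{eq:add} \\
d(x^*,(x')^*) & \leq 2^{n} \, d_0(x,x') \qquad \text{if } x(0) = x'(0) = n. \label{eq:delete}
\end{align}

\subsection*{Selfdual sets}

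Selfduality enters the proof only through the following known fact.

\begin{lemma} \label{lem:B}
If \( A \subseteq \Baire \) is \( \W \)-selfdual, then there is \( B \equiv_\W A \) such that \( B \neq \emptyset, \Baire \) and no \( d \)-contraction reduces \( B \) to itself.
\end{lemma}

\begin{proof}
Put \( n \conc y \) in \( B \) if \( n \) is even and \( y \in A \), or \( n \) is odd and \( y \notin A \). Then \( y \mapsto 0 \conc y \) reduces \( A \) to \( B \). If \( h \in \W \) reduces \( A \) to \( \neg A \), then sending \( n \conc y \) to \( y \) for even \( n \), and to \( h(y) \) for odd \( n \), continuously reduces \( B \) to \( A \).

The \( d \)-nonexpansive map \( t(n \conc y) = (n+1) \conc y \) reduces \( B \) to \( \neg B \), so \( B \neq \emptyset,\Baire \). If a contraction \( g \) reduced \( B \) to itself, the contraction \( t \circ g \) would reduce \( B \) to \( \neg B \), and so could not have a fixed point.
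\end{proof}

\section{Delaying a selfdual set} \label{sec:delaying}

\begin{theorem}[{Motto Ros~\cite[Theorem 5.4]{MR14}}] \label{th:main}
For each \( \W \)-selfdual \( A \subseteq \Baire \) there exists \( \psi \colon \pow(\omega) \to [A]_\W \) such that, for all \( X,Y \subseteq \omega \),
\begin{enumerate}[(1)]
\item
\( X \subseteq^* Y \) implies \( \psi(X) \leq_{\L(d_0)} \psi(Y) \);
\item
\( \psi(X) \leq_{\Lip(d_0)} \psi(Y) \) implies \( X \subseteq^* Y \).
\end{enumerate}
\end{theorem}

\begin{proof}
Take \( B \) as in Lemma~\ref{lem:B}, and define
\begin{align*}
S_X & = \{ (2k)! \mid k \in X \} \cup \{ (2k+1)! \mid k \in \omega \}, \\
\psi(X) & = \{ x \in \Baire \mid x(0) \in S_X \text{ and } x^* \in B \}.
\end{align*}
Fix \( b \notin B \), and let \( r_X(x) = x^* \) if \( x(0) \in S_X \) and \( r_X(x) = b \) otherwise. Then \( r_X \) reduces \( \psi(X) \) to \( B \), while \( e_n \) reduces \( B \) to \( \psi(X) \) for every \( n \in S_X \). These maps are continuous, so \( \psi(X) \in [A]_\W \).

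\medskip

(1) Let \( X \subseteq^* Y \). As \( S_Y \) is infinite, some \( p \in S_Y \) lies above the finite set \( S_X \setminus S_Y \). Write \( \bar{n} = \max\{n,p\} \), so that \( n \in S_X \) implies \( \bar{n} \in S_Y \), and set
\[
f(x) = e_{\bar{n}}(r_X(x)), \qquad \text{where } n = x(0).
\]
If \( x \in \psi(X) \), then \( \bar{n} \in S_Y \) and \( f(x)^* = r_X(x) \in B \). If \( x \notin \psi(X) \), then \( f(x)^* \notin B \). Hence \( f \) reduces \( \psi(X) \) to \( \psi(Y) \).

To see that \( f \) is nonexpansive, let \( x(0) = n \leq n' = x'(0) \). If \( n = n' \), then either \( n \notin S_X \) and \( f(x) = f(x') \), or~\eqref{eq:add} and~\eqref{eq:delete} give
\[
d_0(f(x),f(x')) \leq 2^{n - \bar{n}} \, d_0(x,x') \leq d_0(x,x').
\]
If \( n < n' \), then \( d_0(x,x') = n' \geq 1 \), whereas \( d_0(f(x),f(x')) \) is less than \( 1 \) when \( n' \leq p \) and equals \( n' \) when \( n' > p \).

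\medskip

(2) Let \( f \in \Lip(d_0) \) reduce \( \psi(X) \) to \( \psi(Y) \). Choose \( l \in \omega \) so large that \( 2^l \) is a Lipschitz constant for \( f \) and \( f(\vec{0})(0) \leq 2^l \). We show that every \( k \in X \) with \( 2k > 2^l \) belongs to \( Y \).

Let \( n = (2k)! \), so that \( n \in S_X \) and \( n > l \). By~\eqref{eq:add}, the range of \( f \circ e_n \) has \( d_0 \)-diameter at most \( 2^{l-n} < 1 \), so all its points have the same first digit \( m \). Since \( f \circ e_n \) reduces the nonempty set \( B \) to \( \psi(Y) \), we have \( m \in S_Y \).

The point \( f(\vec{n}) = f(e_n(\vec{n})) \) begins with \( m \). So either \( m = f(\vec{0})(0) \leq 2^l \), or \( m \leq d_0(f(\vec{0}),f(\vec{n})) \leq 2^l d_0(\vec{0},\vec{n}) \). In both cases
\[
m \leq 2^l n .
\]
On the other hand, \( r_Y \circ f \circ e_n \) reduces \( B \) to itself, and by~\eqref{eq:add} and~\eqref{eq:delete} it is \( d \)-Lipschitz with constant \( 2^m \cdot 2^l \cdot 2^{-n} \). It is not a contraction, so
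\[
n \leq m + l \leq 2^l m .
\]
But \( m \) is a factorial, and any factorial other than \( n = (2k)! \) differs from \( n \) by a factor of at least \( 2k > 2^l \). Therefore \( (2k)! = m \in S_Y \), and since \( k \geq 1 \) this means that \( k \in Y \).
\end{proof}

\begin{remark}
When \( B \) is clopen, a lower bound on \( m \) can be sought by following two close points on opposite sides of \( \psi(X) \). For any other \( B \), every copy of \( B \) has a boundary point, and hence already offers arbitrarily close pairs on opposite sides. This is why we follow an entire copy of \( B \) and use a fixed point.
\end{remark}

The bounded ultrametric \( d_1 \) of~\cite[Definition 5.9]{MR14} is obtained from \( d_0 \) by keeping the distances below \( 1 \) and replacing each integer distance \( n \geq 1 \) with \( 2 - 2^{1-n} \). We recover~\cite[Corollary 5.5 and Theorem 5.11]{MR14} in the same way as in that paper.

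\begin{corollary} \label{cor:d1}
Let \( \F \) be one of \( \L(d_0) \), \( \Lip(d_0) \), \( \L(d_1) \), and let \( A \) and \( \psi \) be as in Theorem~\ref{th:main}. Then for all \( X,Y \subseteq \omega \)
\[
X \subseteq^* Y \iff \psi(X) \leq_\F \psi(Y).
\]
Hence every \( \W \)-selfdual degree, and in particular that of the nontrivial clopen sets, contains \( \leq_\F \)-antichains of size continuum and infinite \( \leq_\F \)-descending chains.
\end{corollary}

\begin{proof}
The change of distances leading from \( d_0 \) to \( d_1 \) is strictly increasing, so \( \L(d_1) = \L(d_0) \subseteq \Lip(d_0) \), and the equivalence follows from Theorem~\ref{th:main}. For an antichain, identify \( \omega \) with the set of finite binary sequences and apply \( \psi \) to the sets \( \{ z \restriction i \mid i \in \omega \} \), for \( z \in {}^{\omega}2 \). For a descending chain, apply it to the sets \( \{ 2^j i \mid i \in \omega \} \), for \( j \in \omega \).
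\end{proof}

\section{Questions and open problems}

Theorem~\ref{th:main} deals with all selfdual degrees of one space, while \cite[Theorem 3.14]{MRS} deals with one degree in many spaces. Our proof uses the scaled copies of \( (\Baire,d) \) supplied by the maps \( e_n \), which a general space need not contain, so it does not settle the following.

\begin{question}
Does Theorem~\ref{th:main} remain true when \( (\Baire,d_0) \) is replaced by an arbitrary perfect ultrametric Polish space of unbounded diameter?
\end{question}

\end{document}
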